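\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Ult}{Ult}

\title{Short proofs for ultrapowers and cohesive ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems from Benhamou's paper \cite{B}. The ultrapower characterization of the Tukey order is reduced to one instance of \L o\'s's theorem. We then show that a $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter over $\kappa>\omega$ yields an inner model with a $2$-strong cardinal. This is the lower bound of \cite{B} in the improved form due to Benhamou and Goldberg. Our proof applies a single inequality about embeddings of the core model twice, first in $V$ and then in the ultrapower.
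\end{abstract}
\maketitle

\section{Introduction}
Many combinatorial properties of an ultrafilter can be read off its ultrapower. Benhamou \cite{B} showed that this is true of its position in the Tukey order, whose study for ultrafilters goes back to Isbell \cite{Isbell}. His characterization uses thin covers (Definition \ref{def:thin}).

\begin{theorem}[{\cite[Theorem 1.3]{B}}]\label{thm:tukey}
For an ultrafilter $U$ and a directed set $\mathbb P$, we have $\mathbb P\leq_T U$ if and only if $j_U''\mathbb P$ has a thin cover in $M_U$.
\end{theorem}

The other subject of \cite{B} is a related weak form of regularity, also known as the Galvin property.

\begin{definition}[Kanamori \cite{Kanamori}]
An ultrafilter $U$ is \emph{$(\lambda,\mu)$-cohesive} if each sequence $\langle A_\alpha\mid\alpha<\lambda\rangle$ of sets in $U$ admits $J\in[\lambda]^\mu$ with $\bigcap_{\alpha\in J}A_\alpha\in U$.\footnote{For regular $\lambda=\mu$, allowing repetitions in the sequence makes no difference.}
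\end{definition}

Kanamori asked whether a measurable $\kappa$ can carry a $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter. A positive answer is obtained in \cite{B} from a supercompact cardinal. The hardest result there, based on an argument of Gitik, is that $o(\kappa)=\kappa^{++}$ does not suffice \cite[Theorem 1.10]{B}. Benhamou and Goldberg improved the bound as follows.

\begin{theorem}[{\cite[Theorem 3.2]{BG}}]\label{thm:strength}
If $\kappa>\omega$ carries a nonprincipal $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter, then some inner model has a $2$-strong cardinal.\footnote{The hypothesis in \cite{BG} is a $P_{\kappa^{++}}$-point. These are $(\kappa^+,\kappa^+)$-cohesive: if $B\subseteq^*A_\alpha$ for all $\alpha<\kappa^+$, then one tail of $B$ lies in $\kappa^+$ of the $A_\alpha$.}
\end{theorem}

In \cite{B} the bound is written $o(\kappa)\geq\kappa^{++}+\kappa$, where in the proof the last summand counts extenders other than measures. Theorem \ref{thm:strength} implies the bound in this sense. The notation also has a stronger reading, which we do not prove; see Remark \ref{rem:o}.

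We reprove both theorems. For Theorem \ref{thm:tukey}, the correspondence between maps and covers is Benhamou's, and we only shorten its verification. We view a map and its cover as the rows and the columns of one relation. This removes the equivalence relation on maps, the proof that two translations are mutually inverse, and the separate arguments for covering and for thinness.

For Theorem \ref{thm:strength}, the argument itself changes. The proof in \cite{B} follows the iteration $j_U\restriction K$ of the core model through its transfinite stages, using \cite{Gitik} and the maximality of $K$. The proof in \cite{BG}, the simplest we know of, isolates the first extender of that iteration, bounds its generators, and rebuilds it in $M_U$ from its component measures. In both proofs, the contradiction is that the core model of $M_U$ would have to absorb an extender used in the iteration.

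We use instead the following inequality. Below a $2$-strong cardinal, every elementary $i:K\to N$ with critical point $\kappa$ satisfies
\[
(\kappa^{++})^N<(\kappa^{++})^K.
\]
In $V$, this shows that $\delta=(\kappa^{++})^{K^{M_U}}$ has cardinality at most $\kappa^+$. Cohesiveness then places in $M_U$ the extender of length $\delta$ derived from $j_U\restriction K^{M_U}$, and its ultrapower violates the same inequality in $M_U$. The derived extender never has to be matched with an extender of the iteration, or shown to belong to a core model. So we need no analysis of generators, no initial segment condition, and no separate appeal to maximality.

Two ideas are taken from the earlier proofs. Using a pseudo-intersection to put a piece of $U$ into $M_U$ is due to Gitik \cite[Theorem 5.2]{B}. Doing so for a whole extender, through functions that $M_U$ can identify, is due to Benhamou and Goldberg \cite[Section 3]{BG}. Like those proofs, ours relies on the general theory of $K$. What we use is stated in Fact \ref{fact:K}. No result of \cite{B} or \cite{BG} is assumed.

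The paper is arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:tukey} we prove Theorem \ref{thm:tukey}.
\item In Section~\ref{sec:cohesive} we find extenders in the ultrapower by a cohesive ultrafilter, without any core model theory.
\item In Section~\ref{sec:strength} we prove Theorem \ref{thm:strength}.
\end{itemize}

\subsection*{Notations \& conventions}
We write $j_U:V\to M_U$ for the ultrapower by $U$, taken to be transitive when it is well-founded. In general, $\in$, $\subseteq$ and $\cap$ between elements of $M_U$ are interpreted in $M_U$. For $A,B\subseteq\kappa$, $A\subseteq^*B$ means that $A\setminus B$ is bounded in $\kappa$. Cardinalities are computed in $V$ unless indicated otherwise. Inner models satisfy ZFC, and all classes are definable from parameters. A cardinal $\kappa$ is \emph{$2$-strong} if it is the critical point of an elementary $j:V\to M$ with $M$ transitive and $V_{\kappa+2}\subseteq M$.

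\section{The Tukey order and thin covers}\label{sec:tukey}
A map between directed sets is \emph{Tukey} if it sends unbounded sets to unbounded sets. By $\mathbb P\leq_TU$ we mean that there is a Tukey map from $\mathbb P$ to $(U,\supseteq)$. A subset of $(U,\supseteq)$ is bounded exactly when its intersection is in $U$.

\begin{definition}[\cite{B}]\label{def:thin}
A set $X\in M_U$ \emph{covers} $j_U''S$ if $j_U(p)\in X$ for all $p\in S$. A cover $X$ of $j_U''\mathbb P$ is \emph{thin} if $j_U(A)\not\subseteq X$ for every unbounded $A\subseteq\mathbb P$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:tukey}]
Let $U$ be an ultrafilter over $I$. For $R\subseteq\mathbb P\times I$, put
\[
f_R(p)=\{i\mid (p,i)\in R\},\qquad X_R=[\,i\mapsto\{p\mid (p,i)\in R\}\,]_U.
\]
Every map $\mathbb P\to P(I)$ is some $f_R$. For every $X=[i\mapsto X_i]_U$, the set $X\cap j_U(\mathbb P)$ is $X_R$ for $R=\{(p,i)\in\mathbb P\times I\mid p\in X_i\}$, so it suffices to consider covers of the form $X_R$. By \L o\'s's theorem, for all $A\subseteq\mathbb P$,
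\begin{equation}\label{eq:los}
j_U(A)\subseteq X_R\iff\bigcap_{p\in A}f_R(p)\in U.
\end{equation}
For singletons $A$, this says that $X_R$ is a cover iff $f_R$ maps into $U$. For unbounded $A$, it then says that this cover is thin iff $f_R$ is Tukey.
\end{proof}

Reading \eqref{eq:los} with $\mathbb P=\lambda$ and $A\in[\lambda]^\mu$ gives \cite[Theorem 3.1]{B} as well:

\begin{corollary}
$U$ is $(\lambda,\mu)$-cohesive iff each cover of $j_U''\lambda$ includes $j_U(A)$ for some $A\in[\lambda]^\mu$.\qed
\end{corollary}

\section{On ultrapowers by cohesive ultrafilters}\label{sec:cohesive}
Recall that a normal ultrafilter $U$ over $\kappa$ satisfies $P(\kappa)\in M_U$ and $U\notin M_U$. Cohesiveness puts the small pieces of $U$ into $M_U$.

\begin{lemma}\label{lem:trace}
Under the hypothesis of Theorem \ref{thm:strength}, there is a normal ultrafilter $U$ over $\kappa$ such that
\begin{equation}\tag{$*$}\label{eq:trace}
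U\cap H\in M_U\quad\text{for all }H\subseteq P(\kappa)\text{ with }H\in M_U\text{ and }|H|\leq\kappa^+.
\end{equation}
\end{lemma}
\begin{proof}
Let $U$ be the normal Rudin--Keisler projection of the given ultrafilter. It is $(\kappa^+,\kappa^+)$-cohesive, since preimages commute with intersections. Given $H$, list $(U\cap H)\cup\{\kappa\}$ as $\langle A_\alpha\mid\alpha<\kappa^+\rangle$. For each $\beta<\kappa^+$, a diagonal intersection gives $B_\beta\in U$ with $B_\beta\subseteq^*A_\alpha$ for all $\alpha\leq\beta$. Take an unbounded $J\subseteq\kappa^+$ such that $B=\bigcap_{\beta\in J}B_\beta\in U$. Then
\[
U\cap H=\{A\in H\mid B\subseteq^*A\},
\]
and both $B$ and $H$ are in $M_U$.
\end{proof}

Let $W$ be an inner model, let $j:W\to W'$ be an elementary embedding into an inner model with critical point $\kappa$, and let $\kappa<\delta\leq j(\kappa)$. The \emph{derived extender of length $\delta$} is
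\[
F=\{(a,X)\mid a\in[\delta]^{<\omega},\ X\in P([\kappa]^{<\omega})\cap W,\ a\in j(X)\}.
\]
We use its basic properties \cite[\S26]{HI}. The ultrapower embedding $i:W\to\Ult(W,F)$ is definable from $W$ and $F$. The factor map $k([a,g])=j(g)(a)$ is elementary into $W'$, so the ultrapower is well-founded and we take it to be transitive. Moreover $k\circ i=j$, the map $k$ is the identity on $\delta$, and $i$ has critical point $\kappa$.

\begin{lemma}\label{lem:extender}
Let $U$ be a normal ultrafilter over $\kappa$ satisfying \eqref{eq:trace}. Let $W$ be an inner model of $M_U$ with $|P(\kappa)\cap W|\leq\kappa^+$, and let $\kappa<\delta<\kappa^{++}$. Then the extender $F$ of length $\delta$ derived from $j_U\restriction W$ belongs to $M_U$.
\end{lemma}
\begin{proof}
Write $j=j_U$ and $M=M_U$. Since $P(\kappa)\in M$ and $U\notin M$, \eqref{eq:trace} implies $2^\kappa>\kappa^+$. Hence $\delta<2^\kappa\leq(2^\kappa)^M<j(\kappa)$.

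Fix bijections $e_\xi:P(\xi)\to|P(\xi)|$ for $\xi<\kappa$. Applying $j$ to this sequence and restricting to $\kappa+1$, we get $\langle e_\xi\mid\xi\leq\kappa\rangle\in M$, where $e_\kappa:P(\kappa)\to(2^\kappa)^M$ is a bijection. For $\alpha<\delta$ let $y_\alpha=e_\kappa^{-1}(\alpha)$. For $a\in[\delta]^{<\omega}$ define $f_a:\kappa\to[\kappa]^{<\omega}$ by
\[
f_a(\xi)=\{e_\xi(y_\alpha\cap\xi)\mid\alpha\in a\}.
\]
As $j(y_\alpha)\cap\kappa=y_\alpha$, we have $j(f_a)(\kappa)=a$. So for $X\in P([\kappa]^{<\omega})\cap W$,
\[
(a,X)\in F\iff f_a^{-1}[X]\in U.
\]
The map $(a,X)\mapsto f_a^{-1}[X]$ is defined from $\langle e_\xi\mid\xi\leq\kappa\rangle$, $\delta$ and $W$, so it belongs to $M$. Its range $H$ has size at most $\kappa^+$, and $F$ is the preimage of $U\cap H$. By \eqref{eq:trace}, $F\in M$.
\end{proof}

\section{Consistency strength}\label{sec:strength}
We quote the classical theory of the core model, due to Mitchell and Jensen. It is developed in \cite[Chapter 8]{Zeman} under the weaker assumption that $0^{\P}$ does not exist. We write $K|\gamma$ for the $\gamma$-th level of $K$.

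\begin{fact}\label{fact:K}
Assume that no inner model has a $2$-strong cardinal. Then the core model $K=L[\vec E]$ is an inner model, given by a fixed definition without parameters, and:
\begin{enumerate}
\item $K$ satisfies GCH, and $H(\theta)^K=K|\theta$ for each uncountable cardinal $\theta$ of $K$.
\item A total extender $E$ with index $\gamma$ on $\vec E$ belongs to $K$, has length at most $\gamma$, and satisfies $K|\gamma\subseteq\Ult(K,E)$.
\item Every elementary embedding of $K$ into an inner model is the map of a normal iteration of $K$. That is, it arises from a linear iteration, with increasing critical points, by total extenders on the sequences of the successive models.
\end{enumerate}
\end{fact}

The earlier proofs start from (3) for the embedding $j_U\restriction K$. We take advantage of its validity for all embeddings of $K$.

\begin{lemma}\label{lem:drop}
Assume that no inner model has a $2$-strong cardinal. If $i:K\to N$ is an elementary embedding into an inner model with critical point $\kappa$, then $(\kappa^{++})^N<(\kappa^{++})^K$.
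\end{lemma}
\begin{proof}
Let $i_E:K\to N_1$ be the first step of the iteration giving $i$. Then $E$ has critical point $\kappa$. Its index $\gamma$ is below $(\kappa^{++})^K$, since otherwise
\[
(V_{\kappa+2})^K\subseteq H(\kappa^{++})^K\subseteq K|\gamma\subseteq N_1
\]
and $\kappa$ is $2$-strong in $K$. Each ordinal below $i_E(\kappa)$ is represented by a finite $a\subseteq\gamma$ and a function $[\kappa]^{|a|}\to\kappa$ in $K$. In $K$ there are only $\kappa^+$ such pairs, so $i_E(\kappa)<(\kappa^{++})^K$. The next critical point, if there is one, is a measurable cardinal of $N_1$ above $\kappa$. Hence
\[
(\kappa^{++})^N=(\kappa^{++})^{N_1}<i_E(\kappa)<(\kappa^{++})^K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
Suppose that no inner model has a $2$-strong cardinal. Let $j:V\to M$ be the ultrapower by the ultrafilter of Lemma \ref{lem:trace}. Inner models of $M$ are inner models of $V$, so Lemma \ref{lem:drop} holds both in $V$ and in $M$. Put
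\[
W=K^M,\qquad\delta=(\kappa^{++})^W.
\]
Lemma \ref{lem:drop}, applied to $j\restriction K:K\to W$, gives $\delta<\kappa^{++}$. Also $|P(\kappa)\cap W|\leq\kappa^+$, by GCH in $W$. By Lemma \ref{lem:extender}, the extender $F$ of length $\delta$ derived from $j\restriction W$ is in $M$. Thus $i:W\to N=\Ult(W,F)$ is an embedding with critical point $\kappa$ which is definable in $M$.

We compute $(\kappa^{++})^N$ in $V$, using the factor map $k:N\to j(W)$. Let $h(\xi)=(\xi^{++})^K$ for $\xi<\kappa$. Then $j(h)$ is the function $\xi\mapsto(\xi^{++})^W$ on $j(\kappa)$, and it extends $h$. So $h$ is also the double successor function of $W$ below $\kappa$, and therefore
\[
k\big((\kappa^{++})^N\big)=k\big(i(h)(\kappa)\big)=j(h)(\kappa)=\delta.
\]
Since $k$ fixes every ordinal below $\delta$, it follows that $(\kappa^{++})^N\geq\delta=(\kappa^{++})^{K^M}$. This contradicts Lemma \ref{lem:drop} in $M$.
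\end{proof}

It remains to compare the conclusion with the wording of \cite{B}. A nonprincipal $\lambda$-complete ultrafilter $D$ over a set of size $\lambda$ is a \emph{$\mu$-measure} if the normal measure derived from $j_D$ belongs to $M_D$. The extender of such a $j_D$ is not equivalent to a normal measure. The next proposition is folklore, and the argument for normal measures is Solovay's.

\begin{proposition}\label{prop:o}
A $2$-strong cardinal $\lambda$ carries a Mitchell increasing $\lambda^{++}$-sequence of normal measures, and also one of $\mu$-measures.
\end{proposition}
\begin{proof}
Let $j:V\to M$ witness that $\lambda$ is $2$-strong, with derived normal measure $U_0$. Any $\lambda^+$ ultrafilters over $V_\lambda$ are coded by a single $x\in V_{\lambda+2}$. Both sequences can therefore be built by recursion, once we know that each $x\in V_{\lambda+2}$ lies in an ultrapower of each kind.

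Let $D$ be the ultrafilter over $V_\lambda$ derived from $j$ using $(\lambda,U_0,x)$. The factor map $M_D\to M$ has $\lambda$, $U_0$ and $x$ in its range. It thus fixes $\lambda$, and so all of $V_{\lambda+2}\cap M_D$. Hence $U_0,x\in M_D$, and $U_0$ is the normal measure derived from $j_D$.

Now suppose that some $x\in V_{\lambda+2}$ lies in no ultrapower by a normal measure on $\lambda$. This property of $x$ is absolute between $V$ and $M$. The factor map $M_{U_0}\to M$ is elementary and fixes $V_{\lambda+2}\cap M_{U_0}$ pointwise, so some $x\in M_{U_0}$ has the property. This is absurd.
\end{proof}

\begin{remark}\label{rem:o}
The proof of $o(\kappa)\geq\kappa^{++}+\kappa$ in \cite[Section 5]{B} counts $\kappa^{++}$ measures first and the remaining extenders afterwards. The assumption it refutes is that there are fewer than $\kappa$ of the latter. Theorem \ref{thm:strength} and Proposition \ref{prop:o} give an inner model in which some $\lambda$ has $\lambda^{++}$ of each kind. This reading agrees with \cite{BG}, where the result of \cite{B} is recorded as giving a $\mu$-measure and Theorem \ref{thm:strength} as an improvement of it.

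One could instead let $o(\kappa)$ be the order type of all total extenders on $\kappa$ in their order on $\vec E$. Then a $2$-strong cardinal corresponds to $o(\kappa)\geq\kappa^{++}+1$, and we do not obtain $\kappa^{++}+\kappa$. The argument of \cite{B} does not apply to that reading either, because at a $2$-strong cardinal the first $\kappa^{++}$ of these extenders are not all normal measures.
\end{remark}

\begin{question}
Starting from a $2$-strong cardinal $\kappa$, can one force a $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter over $\kappa$?
\end{question}

\end{document}
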